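\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

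\title{Cayley symmetroids and pairs of twisted cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli space of webs of quadric surfaces, or equivalently of Cayley quartic symmetroids, is rational. This solves a problem raised by Dolgachev and Kond\=o. We also prove that the two rational plane sextics classically attached to a general symmetroid are Cremona equivalent, so that a symmetroid determines a single Coble surface.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we study the moduli space of webs of quadric surfaces. We work over \(\CC\). Quotients by algebraic groups are taken in the birational sense, so \(X/G\) denotes any variety with function field \(\CC(X)^G\).

Let \(V\) be a vector space of dimension \(4\). Recall that a \emph{web of quadrics} in \(\PP(V^*)\) is a \(4\)-dimensional subspace of \(S^2V\). The singular members of a general web form a quartic surface with ten nodes, called a \emph{Cayley symmetroid}. The moduli space of webs is the \(9\)-dimensional variety
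\[
    \cW = \Gr(4,S^2V)/\PGL(V).
\]
Recall also that a general rational plane sextic has ten nodes, and that the blow-up of the plane at these nodes is called a \emph{Coble surface}. We denote by \(\cR\) the moduli space of rational plane sextics up to projective equivalence, and by \(\cM_{\mathrm{Co}}\) the moduli space of Coble surfaces. Both have dimension~\(9\).

The minimal resolution of a general symmetroid is the K3 cover of a nodal Enriques surface, the Reye congruence of the web \cite{Cossec}. In this way, \(\cW\) is a generically finite cover of the moduli space of nodal Enriques surfaces. For the moduli spaces of unpolarized surfaces, the rationality problem was settled by means of period maps.

\begin{theorem}[{\cite{Kondo}, \cite[Theorem~6.4]{DK}}]
The moduli spaces of Enriques surfaces, of nodal Enriques surfaces and of Coble surfaces are rational.
\end{theorem}

Directly after this theorem, Dolgachev and Kond\=o single out the rationality of \(\cW\) as ``a difficult problem'' \cite[Remark~6.5]{DK}. To our knowledge, it has remained open. Our main result solves it.

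\begin{theorem} \label{thm:rational}
The moduli space \(\cW\) of webs of quadric surfaces is rational.
\end{theorem}

The proof is elementary and produces nine explicit generators of the function field, see Theorem~\ref{thm:generators}. The double covers of \(\PP^3\) branched along symmetroids are the threefolds of Artin and Mumford \cite{AM}, and we obtain the following consequence.

\begin{corollary} \label{cor:symmetroids}
The moduli spaces of Cayley symmetroids and of Artin--Mumford double solids are rational.
\end{corollary}

The link between \(\cW\) and \(\cR\) is classical. Reye found that a general web is apolar to exactly two twisted cubics (see \cite[Proposition~3.2]{EHP}). The net of quadrics through either cubic maps the other one onto a rational plane sextic. We call these two curves the \emph{paired sextics} of the web. Coble studied at length the relation between symmetroids and rational sextics, and the behavior of both under Cremona transformations \cite{Coble1919,CobleBook}. Our second result, of which we know no earlier proof, compares the two sextics with each other.

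\begin{theorem} \label{thm:paired}
The paired sextics of a general web are not projectively equivalent, but their Coble surfaces are isomorphic. In particular, a Cremona transformation of the plane maps one sextic onto the other.
\end{theorem}

Both theorems concern the involution of \(\cR\) that exchanges the two twisted cubics. One can write \(\cR\) as the double quotient \(\PGL_2\backslash \PGL_4/\PGL_2\), and this involution is then induced by \(g \mapsto g^{-1}\). If inversion is replaced by the symplectic transpose, which is linear, the quotient becomes the moduli space of curves of bidegree \((3,3)\) on a quadric, that is, \(\cM_4\). Its rationality is a theorem of Shepherd-Barron \cite{SB}, and other linear actions of \(\SL_2\times \SL_2\) are treated in \cite{Ma}. The difficulty in our case is that inversion is a Cremona transformation of degree~\(3\). We handle it by splitting \(g\) into two blocks of size \(2\), using the null polarities of the two cubics.

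The proof of Theorem~\ref{thm:paired} uses a singular Verra threefold \cite{Verra} whose two discriminant curves are the paired sextics. K3 surfaces attached to smooth Verra threefolds were compared in \cite{KKM}, following the work of Kuznetsov and Shinder on quadric fibrations \cite{KS}. The method by which we extract a Hodge isometry from a birational map of fourfolds is taken from Hassett and Lai \cite{HL} and from Lin and Shinder \cite{LS}, and goes back to Clemens and Griffiths \cite{CG}.

The article is organized in the following way. In Section~\ref{sec:apolar}, we recall Reye's theorem and express \(\cW\) and \(\cR\) in terms of twisted cubics. Section~\ref{sec:invariants} contains the proof of Theorem~\ref{thm:rational}, and Section~\ref{sec:paired} that of Theorem~\ref{thm:paired}. In Section~\ref{sec:applications}, we draw consequences for symmetroids and Coble surfaces.

\section{Apolar twisted cubics} \label{sec:apolar}

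Projective spaces parametrize lines. Let \(U\) be a vector space with basis \(x,y\), and identify \(V\) with the space \(S^3U\) of binary cubics. The cubes form a twisted cubic \(C_0 \subseteq \PP(V)\), whose stabilizer in \(\PGL(V)\) is \(G = \PGL(U)\). Hence, the smooth twisted cubics in \(\PP(V)\) are parametrized by the \(12\)-dimensional variety \(\cH = \PGL(V)/G\). For \(C \in \cH\), we denote by \(I_C \subseteq S^2V^*\) the \(3\)-dimensional space of quadrics containing~\(C\).

We identify a web with its annihilator, which is a \(6\)-dimensional subspace \(L \subseteq S^2V^*\). A twisted cubic \(C\) is \emph{apolar} to the web if \(I_C \subseteq L\).

\begin{theorem}[{Reye, see \cite[Proposition~3.2]{EHP}}] \label{thm:Reye}
Exactly two twisted cubics are apolar to a general web.
\end{theorem}

Conversely, the two cubics determine the web.

\begin{proposition} \label{prop:Reye}
The assignment \(\{C_1,C_2\} \mapsto I_{C_1} + I_{C_2}\) defines a \(\PGL(V)\)-equivariant birational map \(\Sym^2\cH \dashrightarrow \Gr(6,S^2V^*)\).
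\end{proposition}

\begin{proof}
Both varieties are irreducible of dimension \(24\). By Theorem~\ref{thm:Reye}, it is enough to check that \(I_{C_1} \cap I_{C_2} = 0\) for the two cubics apolar to a general web.

A quadric containing a twisted cubic has rank at least \(3\), and the twisted cubics on such a quadric form a family of dimension \(5\). Thus, the pairs of cubics on a common quadric depend on at most \(9+5+5 = 19\) parameters. If \(C_1 \neq C_2\) is such a pair, then the common quadric is unique by B\'ezout's theorem. So \(I_{C_1} + I_{C_2}\) has dimension \(5\), and the spaces \(L\) containing it form a \(\PP^4\). Since \(19 + 4 < 24\), a general \(L\) does not arise in this way.
\end{proof}

If \(C\) is apolar to \(L\), then \(L/I_C\) is a \(3\)-dimensional subspace of the \(7\)-dimensional space \(H^0(C,\mathcal{O}_C(2)) = S^2V^*/I_C\). In other words, it is a net of degree \(6\) on \(C \cong \PP^1\), and in general it maps \(C\) birationally onto a plane sextic. For \(L = I_{C_1} \oplus I_{C_2}\), the two curves obtained from \(C_1\) and \(C_2\) are the paired sextics.

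\begin{corollary} \label{cor:fields}
The following hold:
\begin{enumerate}
    \item Sending \((C_1,C_2)\) to the image of \(C_2\) under the net \(I_{C_1}\) induces a birational map \((\cH\times \cH)/\PGL(V) \dashrightarrow \cR\).
    \item We have \(\CC(\cR) = \CC(\PGL(V))^{G\times G}\), where \((h,h')\) acts by \(g \mapsto h'gh^{-1}\). The field \(\CC(\cW)\) is the subfield fixed by the involution \(\iota\colon g \mapsto g^{-1}\).
\end{enumerate}
\end{corollary}

\begin{proof}
The pairs \((C,L)\) with \(I_C \subseteq L\) form a \(\Gr(3,7)\)-bundle over \(\cH\). It has dimension \(24\), and its quotient by \(\PGL(V)\) is \(\Gr(3,S^6U^*)/G = \cR\). By Proposition~\ref{prop:Reye}, the map \((C_1,C_2) \mapsto (C_2,I_{C_1}+I_{C_2})\) to this bundle is generically injective, hence birational. This proves Claim~(1).

For Claim~(2), the orbit of \((g_1C_0,g_2C_0)\) corresponds to the double coset of \(g_1^{-1}g_2\), and exchanging the two cubics inverts this element. We conclude by Proposition~\ref{prop:Reye}.
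\end{proof}

We will also need the secant lines of a twisted cubic \(C\), among which we count the tangent lines. They are parametrized by \(\Sym^2C \cong \PP^2\). Every point outside \(C\) lies on a unique secant, and the resulting morphism
\[
    \pi_C\colon \PP(V)\setminus C \to \Sym^2C
\]
is given by the net \(I_C\). For \(C = C_0\), it sends a binary cubic to its Hessian.

\begin{lemma} \label{lem:secants}
Let \(C\) be a twisted cubic and let \(\ell \subseteq \PP(V)\) be a line. The Pl\"ucker pairing of \(\ell\) with the secants of \(C\) is a non-zero quadratic form on \(\Sym^2C\). It is degenerate if and only if \(\ell\) meets~\(C\).
\end{lemma}

\begin{proof}
We may take \(C = C_0\). The secant attached to \(u_1u_2 \in S^2U\) has Pl\"ucker vector \((u_1^3\wedge u_2^3)/\det(u_1,u_2)\). This expression is symmetric and of degree \(2\) in each \(u_i\), so it is quadratic in \(u_1u_2\). These vectors span \(\bigwedge^2V\), because the cubes span \(V\). Hence, the form is non-zero. Its zeros are the secants that meet~\(\ell\).

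If \(\ell\) meets \(C\) in a point \(p\), then the form vanishes on the line \(p + C \subseteq \Sym^2C\), so it is degenerate. Otherwise, its zero set is \(\pi_C(\ell)\). In this case, \(\pi_C|_\ell\) is given by a base point free system of degree \(2\), and it is injective because a secant meets \(\ell\) at most once. Thus, \(\pi_C(\ell)\) is a smooth conic.
\end{proof}

\section{Invariants of two twisted cubics} \label{sec:invariants}

In this section, we compute the fields in Corollary~\ref{cor:fields}. In Section~\ref{sec:pencils}, we prove two lemmas on the Grassmannian \(P = \Gr(2,V)\). In Section~\ref{sec:reduction}, we use them to reduce the problem to an action of \((\ZZ/2\ZZ)^3\), whose invariants we determine in Section~\ref{sec:generators}.

\subsection{Pencils of binary cubics} \label{sec:pencils}

Consider the basis \(e_i = x^{3-i}y^i\) of \(V\). Let \(\omega\) be the symplectic form with \(\omega(e_0,e_3) = 3\), \(\omega(e_1,e_2) = -1\), and \(\omega(e_i,e_j) = 0\) for \(i+j \neq 3\). It satisfies \(\omega(u_1^3,u_2^3) = 3\det(u_1,u_2)^3\), so it is invariant under \(\SL(U)\). We write \(J(p,q) = p_xq_y - p_yq_x\) for the Jacobian of two binary forms.

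To a plane \(W = \langle p,q\rangle \in P\) we attach the pair
\[
    t = \omega(p,q), \qquad f = \tfrac13 J(p,q) = \sum_{k=-2}^{2} c_k\,x^{2+k}y^{2-k},
\]
which is well defined up to a common scalar. In terms of the Pl\"ucker coordinates \(p_{ij}\) of \(W\), we have \(t = 3p_{03} - p_{12}\) and
\[
    (c_2,c_1,c_0,c_{-1},c_{-2}) = (p_{01},\ 2p_{02},\ 3p_{03}+p_{12},\ 2p_{13},\ p_{23}).
\]
Thus, \(t\) and the \(c_k\) are coordinates on \(\PP(\bigwedge^2V)\), in which \(P\) is the quadric
\begin{equation} \label{eq:Pluecker}
    t^2 = c_0^2 - 3c_1c_{-1} + 12c_2c_{-2}.
\end{equation}

The involution \(W \mapsto W^\perp\) of \(P\) commutes with \(G\), and it is given by \((t:f) \mapsto (-t:f)\). Indeed, assume that \(t \neq 0\), so that \(V = W \oplus W^\perp\), and normalize the Pl\"ucker vectors of both planes by \(t = 1\). Their sum is the bivector dual to \(\omega\). This bivector is \(\SL(U)\)-invariant, so its \(f\)-component vanishes.

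The quartic \(f\) defines a linear map
\[
    \kappa_f\colon U \to V, \qquad u \mapsto J(u,f),
\]
whose image is spanned by \(f_x\) and \(f_y\). Let \(P^\circ \subseteq P\) be the open subset on which \(W\), \(W^\perp\) and \(\kappa_f(U)\) are pairwise complementary planes. It is stable under \(G\) and under \(W \mapsto W^\perp\). The following example shows that it is not empty.

\begin{example}
The planes \(W_a = \langle x^3 + axy^2,\ ax^2y + y^3\rangle\), for \(a \in \CC\), are pairwise complementary. Since \(\omega(x^3+axy^2,\,bx^2y+y^3) = 3+ab\), we have \(W_2^\perp = W_{-3/2}\). The quartic of \(W_2\) is \(f = 2x^4 - x^2y^2 + 2y^4\), so \(\kappa_f(U) = W_{-1/4}\). Hence, \(W_2 \in P^\circ\).
\end{example}

The third plane allows us to identify both \(W\) and \(W^\perp\) with \(U\) in a canonical way.

\begin{lemma} \label{lem:frame}
For \(W \in P^\circ\), there is an isomorphism \(\phi_W\colon U\oplus U \to V\), defined up to a scalar and depending algebraically on \(W\), such that the following hold:
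\begin{enumerate}
    \item \(\phi_W(U\oplus 0) = W\) and \(\phi_W(0\oplus U) = W^\perp\).
    \item Up to a scalar, \(\phi_{W^\perp}(u_1,u_2) = \phi_W(u_2,u_1)\).
    \item Up to a scalar, \(\phi_{hW} = h\circ \phi_W\circ (h\oplus h)^{-1}\) for all \(h \in \SL(U)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\pr_W\) and \(\pr_{W^\perp}\) be the projections of \(V = W\oplus W^\perp\) onto its summands, and set
\[
    \phi_W(u_1,u_2) = \pr_W(\kappa_f(u_1)) + \pr_{W^\perp}(\kappa_f(u_2)).
\]
Both projections are injective on \(\kappa_f(U)\), so \(\phi_W\) is an isomorphism satisfying Claim~(1). Claim~(2) holds because \(W\) and \(W^\perp\) have the same quartic up to a scalar. Claim~(3) follows from the equivariance of \(\omega\) and~\(J\).
\end{proof}

Let \(D \subseteq G\) be the torus of transformations \(d_\lambda\colon (x,y) \mapsto (\lambda x,y)\), and let \(w \in G\) be the involution that exchanges \(x\) and \(y\). The next lemma linearizes the action of \(D\), \(w\) and \(\perp\) on~\(P\).

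\begin{lemma} \label{lem:linear}
There are birational coordinates \((u,v,z,m)\) on \(P\) in which
\begin{align*}
    d_\lambda&\colon (u,v,z,m) \mapsto (\lambda u,\lambda^{-1}v,z,m),\\
    w&\colon (u,v,z,m) \mapsto (v,u,z,-m),\\
    \perp&\colon (u,v,z,m) \mapsto (u,v,-z,m).
\end{align*}
\end{lemma}

\begin{proof}
Up to a common scalar, \(d_\lambda\) fixes \(t\) and multiplies \(c_k\) by \(\lambda^k\), while \(w\) fixes \(t\) and exchanges \(c_k\) and \(c_{-k}\). Set
\[
    m_\pm = \frac{c_2c_{-1}}{c_1} \pm \frac{c_{-2}c_1}{c_{-1}}, \qquad l_\pm = c_0 \pm \sqrt{-3}\,m_+.
\]
These expressions are homogeneous of degree \(1\), and they are fixed by \(D\) and by \(t \mapsto -t\). Moreover, \(w\) fixes \(l_+\) and \(l_-\) and changes the sign of \(m_-\).

On the open subset \(c_1c_{-1} \neq 0\) of \(\PP(\bigwedge^2V)\), we can use \((t:c_1:c_{-1}:l_+:l_-:m_-)\) as coordinates. Since \(m_+^2 - m_-^2 = 4c_2c_{-2}\), Equation~\eqref{eq:Pluecker} becomes
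\[
    l_+l_- = t^2 + 3m_-^2 + 3c_1c_{-1}.
\]
Solving for \(l_-\), we see that \((u,v,z,m) = (c_1,c_{-1},t,m_-)/l_+\) are birational coordinates on \(P\). They transform as stated.
\end{proof}

\subsection{Reduction to a finite group} \label{sec:reduction}

Let \(M \subseteq \PGL(U\oplus U)\) be the group of block diagonal transformations. Its elements are pairs \((g_1:g_2)\) of elements of \(\GL(U)\), taken up to a common scalar. On the variety \(\Sigma = P\times P\times M\), we define an action of \(G\times G\) and two involutions by
\begin{align*}
    (h,h')\cdot(W,W',(g_1:g_2)) &= (hW,\ h'W',\ (h'g_1h^{-1}:h'g_2h^{-1})),\\
    s(W,W',(g_1:g_2)) &= (W^\perp,\ W'^\perp,\ (g_2:g_1)),\\
    \iota(W,W',(g_1:g_2)) &= (W',\ W,\ (g_1^{-1}:g_2^{-1})).
\end{align*}
The involution \(s\) commutes with \(G\times G\) and with \(\iota\), and \(\iota\) normalizes \(G\times G\).

\begin{proposition} \label{prop:cover}
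The rational map
\[
    \mu\colon \Sigma \dashrightarrow \PGL(V), \qquad (W,W',(g_1:g_2)) \mapsto \phi_{W'}\circ(g_1\oplus g_2)\circ\phi_W^{-1},
\]
is equivariant for \(G\times G\) and \(\iota\), and it identifies \(\CC(\PGL(V))\) with \(\CC(\Sigma)^s\).
\end{proposition}

\begin{proof}
The compatibility with \(\iota\) is clear from the formula. By Lemma~\ref{lem:frame}, the map \(\mu\) is equivariant for \(G\times G\) and satisfies \(\mu\circ s = \mu\). So we have to show that \(\mu\) is dominant of degree~\(2\).

Let \(\Sigma'\) be the variety of pairs \((W,g) \in P\times\PGL(V)\) such that \(V = W\oplus W^\perp\) and \(g(W^\perp) = g(W)^\perp\). The map \((W,g) \mapsto (W,gW)\) exhibits \(\Sigma'\) as a bundle with fiber \(M\) over a dense open subset of \(P\times P\). In particular, \(\Sigma'\) is irreducible. Lemma~\ref{lem:frame} trivializes this bundle over \(P^\circ\times P^\circ\). We obtain a birational map between \(\Sigma\) and \(\Sigma'\), under which \(\mu\) becomes the projection \((W,g) \mapsto g\).

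The fiber of this projection over \(g\) is the set of ordered decompositions of \(V\) into two planes that are orthogonal for both \(\omega\) and \(g^*\omega\). If \(g\) is general, then \(g^*\omega\) is a general symplectic form. Hence, the pencil spanned by \(\omega\) and \(g^*\omega\) meets the Pfaffian quadric in exactly two points. These are forms of rank \(2\), and their kernels are complementary because \(\omega\) is non-degenerate. The two kernels are orthogonal for every form in the pencil.

Conversely, assume that \(V = W_1\oplus W_2\) is orthogonal for \(\omega\) and \(g^*\omega\). Then, these two forms span \(\bigwedge^2W_1^*\oplus\bigwedge^2W_2^*\), so \(W_1\) and \(W_2\) are the two kernels. Thus, the general fiber consists of two points.
\end{proof}

Next, we diagonalize the two blocks. We use the following standard form of the slice method.

\begin{lemma}[{see \cite[\S2.8]{PV}}] \label{lem:slice}
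Let an algebraic group \(H\) act on an irreducible variety \(X\), and let \(X_0 \subseteq X\) be an irreducible locally closed subvariety that is stable under a closed subgroup \(N \subseteq H\). Assume that \(HX_0\) is dense in \(X\), and that every element of \(H\) that maps some point of \(X_0\) into \(X_0\) lies in \(N\). Then, restriction gives an isomorphism \(\CC(X)^H \cong \CC(X_0)^N\).
\end{lemma}

Let \(\Sigma_0 \subseteq \Sigma\) be the subvariety on which
\[
    g_1 = \diag(a,b), \qquad g_2 = \diag(c,d), \qquad ad \neq bc.
\]
It is stable under \(D\times D\), under \(s\) and \(\iota\), and under \((w,w) \in G\times G\), which we again denote by~\(w\). The involutions \(s,w,\iota\) commute with each other and normalize \(D\times D\). Hence, they act on the field \(K = \CC(\Sigma_0)^{D\times D}\).

\begin{proposition} \label{prop:finite}
We have \(\CC(\cR) = K^{\langle s,w\rangle}\) and \(\CC(\cW) = K^{\langle s,w,\iota\rangle}\).
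\end{proposition}

\begin{proof}
By Corollary~\ref{cor:fields} and Proposition~\ref{prop:cover}, it suffices to verify the hypotheses of Lemma~\ref{lem:slice} for \(\Sigma_0 \subseteq \Sigma\), \(H = G\times G\) and \(N = (D\times D)\rtimes\langle w\rangle\).

The matrix \(g_2^{-1}g_1 \in \GL(U)\) is well defined on \(M\), and \((h,h')\) conjugates it by \(h\). At a general point of \(\Sigma\), it has distinct eigenvalues. If \(h\) diagonalizes it and \(h' = hg_2^{-1}\), then \((h,h')\) moves this point into \(\Sigma_0\). So \(H\Sigma_0\) is dense.

Now, assume that \((h,h')\) maps a point of \(\Sigma_0\) into \(\Sigma_0\). Then, \(h\) conjugates a diagonal matrix with distinct eigenvalues into a diagonal matrix, so \(h \in D\cup wD\). Since \(g_2\) and \(h'g_2h^{-1}\) are diagonal, \(h'\) lies in the same coset of \(D\) as \(h\). Thus, \((h,h') \in N\).
\end{proof}

\subsection{Generators} \label{sec:generators}

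Let \((u,v,z,m)\) and \((u',v',z',m')\) be the coordinates of Lemma~\ref{lem:linear} for \(W\) and \(W'\). We define the following functions on \(\Sigma_0\):
\[
    \alpha = \frac ac, \qquad \beta = \frac bd, \qquad \rho = \frac{uv}{u'v'}, \qquad \theta = \frac{au}{bu'}, \qquad n = uv + u'v'.
\]
Together with \(z,z',m,m',u,u'\), they form birational coordinates on \(\Sigma_0\). The element \((d_\lambda,d_{\lambda'})\) multiplies \(a\) and \(c\) by \(\lambda'/\lambda\) and fixes \(b\) and \(d\). Hence, it multiplies \(u\) by \(\lambda\) and \(u'\) by \(\lambda'\), and it fixes the other nine coordinates. Therefore,
\[
    K = \CC(\alpha,\beta,\rho,\theta,n,z,z',m,m').
\]

The involution \(s\) exchanges \((a,b)\) with \((c,d)\), the involution \(w\) exchanges \((a,c)\) with \((b,d)\), and \(\iota\) inverts \(a,b,c,d\). Combining this with Lemma~\ref{lem:linear}, we find the following action on~\(K\).
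\[
\begin{array}{c ccccccccc}
    \toprule
     & \alpha & \beta & \rho & \theta & n & z & z' & m & m' \\
    \midrule
    s & 1/\alpha & 1/\beta & \rho & \beta\theta/\alpha & n & -z & -z' & m & m' \\
    w & \beta & \alpha & \rho & \rho/\theta & n & z & z' & -m & -m' \\
    \iota & 1/\alpha & 1/\beta & 1/\rho & 1/\theta & n & z' & z & m' & m \\
    \bottomrule
\end{array}
\]
To simplify the first four columns, we set
\[
    A = \frac{1-\alpha}{1+\alpha}, \qquad B = \frac{1-\beta}{1+\beta}, \qquad R = \frac{1-\rho}{1+\rho},
\]
\[
    \zeta = \theta\,(1+A)(1-B)(1+R), \qquad \zeta' = \theta^{-1}(1-A)(1+B)(1-R).
\]
Then, \(K = \CC(A,B,R,\zeta,n,z,z',m,m')\) and
\begin{equation} \label{eq:norm}
    \zeta\zeta' = (1-A^2)(1-B^2)(1-R^2).
\end{equation}

\begin{lemma} \label{lem:signs}
The involutions \(s,w,\iota\) fix \(n\) and \(\zeta+\zeta'\), and they act on the following functions by the indicated signs:
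\[
\begin{array}{c cccccccc}
    \toprule
     & A+B & A-B & R & \zeta-\zeta' & z+z' & z-z' & m+m' & m-m' \\
    \midrule
    s & - & - & + & + & - & - & + & + \\
    w & + & - & + & - & + & + & - & - \\
    \iota & - & - & - & - & + & - & + & - \\
    \bottomrule
\end{array}
\]
In particular, they generate a group of automorphisms of \(K\) of order~\(8\).
\end{lemma}

\begin{proof}
Inverting \(\alpha\), \(\beta\) or \(\rho\) changes the sign of \(A\), \(B\) or \(R\), respectively. So only the statements about \(\zeta\) and \(\zeta'\) need an argument. Using \(\alpha = (1-A)/(1+A)\) and the same formulas for \(\beta\) and \(\rho\), we compute
\begin{align*}
    s(\zeta) &= \frac{\beta\theta}{\alpha}(1-A)(1+B)(1+R) = \zeta,\\
    w(\zeta) &= \frac{\rho}{\theta}(1+B)(1-A)(1+R) = \zeta',\\
    \iota(\zeta) &= \frac{1}{\theta}(1-A)(1+B)(1-R) = \zeta'.
\end{align*}
The right-hand side of \eqref{eq:norm} is invariant, so \(s\) fixes \(\zeta'\), while \(w\) and \(\iota\) send it to \(\zeta\). The last assertion can be read off the first three columns.
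\end{proof}

We arrive at the following explicit form of Theorem~\ref{thm:rational}.

\begin{theorem} \label{thm:generators}
The field \(\CC(\cW)\) is generated by the nine algebraically independent functions
\[
    \sigma = (A+B)^2, \qquad \delta = (A-B)^2, \qquad \xi = \frac{\zeta+\zeta'}{2}, \qquad \eta = \frac{\zeta-\zeta'}{2(A^2-B^2)R}, \qquad n,
\]
\[
    (z+z')(A+B)R, \qquad (z-z')(A+B),
\]
\[
    (m+m')(A^2-B^2), \qquad (m-m')(A^2-B^2)R.
\]
Moreover, \(\CC(\cR) = \CC(\cW)(R)\) is an extension of degree~\(2\).
\end{theorem}

\begin{proof}
Let \(K_0 \subseteq K\) be the subfield generated by these functions. By Lemma~\ref{lem:signs} and Proposition~\ref{prop:finite}, we have \(K_0 \subseteq \CC(\cW)\) and \([K:\CC(\cW)] = 8\). We will show that \([K:K_0] \leq 8\).

The function
\[
    \Pi = (1-A^2)(1-B^2) = 1 - \frac{\sigma+\delta}{2} + \frac{(\sigma-\delta)^2}{16}
\]
lies in \(K_0\). Since \((A^2-B^2)^2 = \sigma\delta\), Equation~\eqref{eq:norm} reads
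\[
    \xi^2 - \sigma\delta\eta^2R^2 = \Pi\,(1-R^2).
\]
This equation is linear in \(R^2\). The function \(\Pi - \sigma\delta\eta^2\) is non-zero, because \(\eta\) is a non-constant rational function of \(\zeta\) over \(\CC(A,B,R)\). Hence,
\[
    R^2 = \frac{\Pi-\xi^2}{\Pi-\sigma\delta\eta^2} \in K_0.
\]
Thus, the field \(K_0(A+B,A-B,R)\) arises from \(K_0\) by adjoining three square roots. It contains \(A,B,R,n,z,z',m,m'\) and \(\zeta = \xi + (A^2-B^2)R\eta\), so it is equal to \(K\).

We conclude that \(K_0 = \CC(\cW)\). The nine generators are algebraically independent, since \(K\) has transcendence degree \(9\). Finally, \(R\) is fixed by \(s\) and \(w\) but not by \(\iota\), so the last statement follows from Proposition~\ref{prop:finite}.
\end{proof}

\section{Paired sextics} \label{sec:paired}

Throughout this section, \(C_1\) and \(C_2\) are two general twisted cubics. In particular, they are disjoint. We set \(\PP_i = \Sym^2C_i\) and \(\pi_i = \pi_{C_i}\). The paired sextics of the web \(I_{C_1}\oplus I_{C_2}\) are
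\[
    \Gamma_1 = \pi_1(C_2) \subseteq \PP_1 \qquad\text{and}\qquad \Gamma_2 = \pi_2(C_1) \subseteq \PP_2.
\]
By Corollary~\ref{cor:fields}, each of them is a general rational sextic. Let \(X_i\) be the blow-up of \(\PP_i\) at the ten nodes of \(\Gamma_i\). The proper transform of \(\Gamma_i\) is a smooth rational curve of self-intersection \(-4\), and it is the unique member of \(|{-2K_{X_i}}|\). The double cover \(S_i \to X_i\) branched along it is a K3 surface.

For a smooth projective variety \(Z\) of even dimension \(d\), we denote by \(T(Z)\) the orthogonal complement of the Hodge classes in \(H^d(Z,\ZZ)/\text{torsion}\), with its Hodge structure and its intersection form. The main step towards Theorem~\ref{thm:paired} is the following.

\begin{theorem} \label{thm:Hodge}
There is a Hodge isometry \(T(S_1) \cong T(S_2)\).
\end{theorem}

\subsection{Exceptional divisors}

We first recall that polarized Hodge structures can be cancelled. All direct sums in this subsection are orthogonal.

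\begin{lemma} \label{lem:cancel}
Let \(\Lambda,\Lambda_1,\Lambda_2\) be torsion-free polarized integral Hodge structures of weight \(2\). If \(\Lambda\oplus\Lambda_1\) and \(\Lambda\oplus\Lambda_2\) are Hodge isometric, then so are \(\Lambda_1\) and~\(\Lambda_2\).
\end{lemma}

\begin{proof}
The polarization and the Weil operator make a polarized Hodge structure into a lattice in a Euclidean space. By the theorem of Eichler and Kneser \cite{Kneser}, such a lattice has a unique finest orthogonal decomposition, and every other one is obtained by grouping its summands. A decomposition into orthogonal Hodge substructures is also orthogonal for the Euclidean metric. Hence, for any two such decompositions, the pairwise intersections of the summands form a common refinement, which again consists of orthogonal Hodge substructures. So the decomposition into indecomposable polarized Hodge structures is unique, and the lemma follows.
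\end{proof}

\begin{definition}
Let \(E\) be an irreducible threefold. If \(E\) is birational to \(S\times\PP^1\) for a smooth projective surface \(S\) with \(p_g(S) > 0\), we set \(\tau(E) = T(S)\). Otherwise, we set \(\tau(E) = 0\).
\end{definition}

In the first case, \(S\) is not uniruled, so it is the base of the maximal rationally connected fibration of \(E\). As \(T(S)\) is a birational invariant of \(S\), it follows that \(\tau(E)\) is well defined. It also follows that \(\tau(E) = 0\) if \(E\) is covered by rational surfaces. Note that \(\tau(S\times\PP^1) = T(S)\) for every smooth projective surface \(S\), since both sides vanish if \(p_g(S) = 0\).

For a birational map \(\varphi\) between normal projective varieties, let \(\Ex(\varphi)\) be the finite set of prime divisors contracted by \(\varphi\). The following proposition combines the argument of \cite{HL} with the count of exceptional divisors in~\cite{LS}.

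\begin{proposition} \label{prop:exceptional}
Let \(\varphi\colon Z \dashrightarrow Z'\) be a birational map between smooth projective fourfolds with \(T(Z) = T(Z') = 0\). Then, there is a Hodge isometry
\[
    \bigoplus_{E\in\Ex(\varphi)}\tau(E) \cong \bigoplus_{E\in\Ex(\varphi^{-1})}\tau(E).
\]
\end{proposition}

\begin{proof}
By the weak factorization theorem \cite{AKMW}, the map \(\varphi\) is a composition of blow-ups and blow-downs of smooth projective fourfolds along smooth irreducible centers. Let \(\mathcal{E}^+\) and \(\mathcal{E}^-\) be the lists of exceptional divisors of the blow-ups and of the blow-downs, respectively, and set \(\Lambda^\pm = \bigoplus_{E\in\mathcal{E}^\pm}\tau(E)\).

Blowing up a point or a curve only adds an orthogonal summand of Hodge classes to \(H^4\), and the exceptional divisor has \(\tau = 0\). Blowing up a surface \(S\) adds the orthogonal summand \(H^2(S,\ZZ)\), up to a Tate twist and a change of sign of the form, and the exceptional divisor has \(\tau = T(S)\). So, with this twist and sign understood, a blow-up with exceptional divisor \(E\) adds \(\tau(E)\) to the lattice \(T\) of the fourfold. By induction on the number of steps, we get \(T(Z)\oplus\Lambda^+ \cong T(Z')\oplus\Lambda^-\). Hence, \(\Lambda^+ \cong \Lambda^-\).

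Now, regard prime divisors as valuations of the common function field. The number of steps at which a given valuation is extracted, minus the number of steps at which it is contracted, equals \(1\) if it belongs to \(\Ex(\varphi^{-1})\), equals \(-1\) if it belongs to \(\Ex(\varphi)\), and equals \(0\) otherwise. Since \(\tau(E)\) only depends on the residue field of the valuation, we obtain
\[
    \Lambda^+\oplus\bigoplus_{E\in\Ex(\varphi)}\tau(E) \cong \Lambda^-\oplus\bigoplus_{E\in\Ex(\varphi^{-1})}\tau(E).
\]
We conclude by Lemma~\ref{lem:cancel}.
\end{proof}

\subsection{Incident secants}

For \(p_i \in \PP_i\), let \(\ell_{p_i}\) be the corresponding secant of \(C_i\). By Lemma~\ref{lem:secants}, the Pl\"ucker pairing of \(\ell_{p_1}\) and \(\ell_{p_2}\) is a form \(F(p_1,p_2)\) of bidegree \((2,2)\) on \(\PP_1\times\PP_2\).

\begin{lemma} \label{lem:Verra}
For \(i = 1,2\), the projection \(\{F = 0\} \to \PP_i\) is a flat conic bundle with discriminant \(\Gamma_i\), and it has a rational section.
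\end{lemma}

\begin{proof}
By symmetry, we may take \(i = 1\). By Lemma~\ref{lem:secants}, the quadratic form \(F(p_1,\cdot)\) is never zero, and it is degenerate exactly when \(\ell_{p_1}\) meets \(C_2\), that is, when \(p_1 \in \Gamma_1\). Its determinant has degree \(6\) in \(p_1\), so it is an equation of the irreducible sextic \(\Gamma_1\). If \(H \subseteq \PP(V)\) is a general plane, then \(p_1 \mapsto (p_1,\pi_2(\ell_{p_1}\cap H))\) is a rational section.
\end{proof}

We are ready for the proofs of the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:Hodge}]
Let \(Y\) be the double cover of \(\PP_1\times\PP_2\) branched along \(\{F = 0\}\). By Lemma~\ref{lem:Verra}, the branch divisor is reduced, so \(Y\) is a normal projective fourfold. The fibers of \(Y \to \PP_i\) are double planes branched along conics, that is, quadric surfaces.

Let \(k_i = \CC(\PP_i)\). By the same lemma, the generic fiber \(Q_i\) is a smooth quadric with a \(k_i\)-rational point, and the square root of its discriminant generates the extension \(\CC(S_i)\) of \(k_i\). Projection from the rational point is a birational map \(Q_i \dashrightarrow \PP^2_{k_i}\). It defines a birational map
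\[
    \varphi_i\colon Y \dashrightarrow Z_i = \PP_i\times\PP^2
\]
over \(\PP_i\). Let us determine \(\tau\) on the exceptional divisors of \(\varphi_i\) and~\(\varphi_i^{-1}\).

A prime divisor of \(Y\) or \(Z_i\) that does not dominate \(\PP_i\) is covered by components of fibers. These are rational surfaces, so the divisor has \(\tau = 0\). The other prime divisors correspond to curves on the generic fibers. The inverse of the projection contracts a single curve, namely a line over \(k_i\). The corresponding threefold is rational, so it has \(\tau = 0\) as well. The projection itself also contracts a single curve, namely the union of the two conjugate lines of \(Q_i\) through the center. The function field of this curve is that of the projective line over \(\CC(S_i)\). So the corresponding divisor \(E_i \subseteq Y\) is birational to \(S_i\times\PP^1\), and \(\tau(E_i) = T(S_i)\).

Viewed as valuations of \(\CC(Y)\), the prime divisors of \(Z_i\) with \(\tau \neq 0\) are therefore exactly the prime divisors of \(Y\) with \(\tau \neq 0\), apart from \(E_i\). If \(E_1 = E_2\), there is nothing left to prove. Otherwise, set \(\varphi = \varphi_2\circ\varphi_1^{-1}\). Then, \(E_2\) is the only element of \(\Ex(\varphi)\) with \(\tau \neq 0\), and \(E_1\) is the only such element of \(\Ex(\varphi^{-1})\). Since \(T(Z_1) = T(Z_2) = 0\), Proposition~\ref{prop:exceptional} gives \(T(S_2) \cong T(S_1)\).
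\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paired}]
By Theorem~\ref{thm:generators}, the involution of \(\cR\) that exchanges paired sextics is not the identity. So \(\Gamma_1\) and \(\Gamma_2\) are not projectively equivalent.

Assume first that the pair \((C_1,C_2)\) is very general. The invariant lattice of the covering involution of \(S_i\) has rank \(b_2(X_i) = 11\) and consists of algebraic classes. Rational sextics have \(9\) moduli, and a sextic is determined by its polarized double plane. Projective K3 surfaces of Picard number at least \(12\) form countably many families of dimension at most \(8\). Hence, \(S_i\) has Picard number \(11\), and the covering involution acts as \(1\) on \(\NS(S_i)\) and as \(-1\) on \(T(S_i)\). In particular, \(\NS(S_i)\) is an even, indefinite, \(2\)-elementary lattice.

By \cite[Theorems~3.6.2 and~3.6.3]{Nikulin}, such a lattice is determined by its signature and its discriminant form, and every automorphism of the discriminant form is induced by an isometry. Therefore, the Hodge isometry of Theorem~\ref{thm:Hodge} extends to a Hodge isometry \(H^2(S_1,\ZZ) \cong H^2(S_2,\ZZ)\). By the Torelli theorem, there is an isomorphism \(S_1 \cong S_2\). It conjugates the two covering involutions, because an automorphism of a K3 surface is determined by its action on cohomology. Thus, \(X_1 \cong X_2\).

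The relative scheme of isomorphisms between two families of projective surfaces has countably many components, each of finite type. So the pairs \((C_1,C_2)\) with \(X_1 \cong X_2\) form a countable union of constructible sets. This union contains every very general pair, hence one of these sets contains a dense open subset of \(\cH\times\cH\).

Finally, an isomorphism \(X_1 \to X_2\) respects the unique anti-bicanonical curves. So it induces a birational map \(\PP_1 \dashrightarrow \PP_2\) that sends \(\Gamma_1\) onto~\(\Gamma_2\).
\end{proof}

\section{Symmetroids and Coble surfaces} \label{sec:applications}

In this section, we translate our results into statements about symmetroids and Coble surfaces. We start with the corollary stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:symmetroids}]
It is classical that a general web is determined, up to projective equivalence, by its symmetroid, and even by the ten nodes of the symmetroid (see \cite[Remark~6.5]{DK}). So the moduli space of symmetroids is birational to \(\cW\). A nodal quartic double solid determines its branch surface, since the covering map is given by half of the anticanonical class. Both claims thus follow from Theorem~\ref{thm:rational}.
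\end{proof}

Coble showed that a general rational sextic is Cremona equivalent to exactly \(2^{13}\cdot 3\cdot 17\cdot 31\) projectively distinct ten-nodal sextics \cite{Coble1919}. This number is the degree of the natural map \(\cR \dashrightarrow \cM_{\mathrm{Co}}\). By Theorem~\ref{thm:paired}, these sextics fall into pairs with the same symmetroid, and we obtain the following.

\begin{corollary}
The map \(\cR \dashrightarrow \cM_{\mathrm{Co}}\) factors through the double cover \(\cR \dashrightarrow \cW\). The induced map \(\cW \dashrightarrow \cM_{\mathrm{Co}}\), which assigns a Coble surface to a symmetroid, is dominant of degree \(2^{12}\cdot 3\cdot 17\cdot 31\).
\end{corollary}

Theorem~\ref{thm:paired} can also be stated in terms of a single sextic. It says that a general Coble surface can be rebuilt directly from ten pairs of points on its anti-bicanonical curve.

\begin{corollary}
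Let \(\nu\colon \PP^1 \to \Gamma\) be the normalization of a general rational plane sextic, and let \(q_1,\ldots,q_{10} \in \Sym^2\PP^1 \cong \PP^2\) be the preimages of its nodes. Then, the blow-up of \(\Sym^2\PP^1\) at \(q_1,\ldots,q_{10}\) is isomorphic to the Coble surface of~\(\Gamma\).
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:fields}, we may assume that \(\nu\) is the map \(\pi_2\colon C_1 \to \Gamma_2\) of Section~\ref{sec:paired}. The two points of \(q_j\) lie on one secant of \(C_2\), so \(\ell_{q_j}\) is a common secant of \(C_1\) and \(C_2\). Hence, the fiber of \(\pi_1\colon C_2 \to \Gamma_1\) over \(q_j \in \PP_1\) has length at least \(2\), and \(q_j\) is a singular point of \(\Gamma_1\). So the \(q_j\) are the ten nodes of \(\Gamma_1\), and the blow-up in question is \(X_1\). By Theorem~\ref{thm:paired}, it is isomorphic to~\(X_2\).
\end{proof}

\end{document}
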